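\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\RN{\mathbb{R}^N}
\def\e{\varepsilon}
\def\d{\mathrm{d}}
\def\de{\partial}
\def\LL{\mathcal{L}}
\def\EE{\mathcal{E}}
\def\HH{\mathcal{H}}
\def\DD{\mathcal{D}}
\def\FF{\mathcal{F}}
\def\RR{\mathcal{R}}
\def\X{\mathbb{X}}
\def\Y{\mathbb{Y}}
\def\one{\mathbf{1}}

\begin{document}
\title[Mixed operators with the wrong sign]
{Mixed local and nonlocal operators with the wrong sign:\\
maximum principles and radial symmetry}
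\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35B50, 35B06, 35J08, 35R11}
\keywords{Operators of mixed order, signed superpositions, maximum principle,
moving planes, rearrangement inequalities}

\begin{abstract}
We consider superpositions of fractional Laplacians in which the lower orders
carry a negative sign, such as $-\Delta-\gamma(-\Delta)^s$. These operators
violate the pointwise maximum principle. We prove that, in a ball and with zero
exterior data, they nevertheless satisfy the weak and strong maximum principles,
a reflection principle, a Riesz rearrangement inequality and a
Gidas--Ni--Nirenberg theorem, in the whole range of coercivity. We also determine
exactly which patterns of signs have this maximum principle, and we show that
it fails in thin ellipsoids.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

The aim of this paper is to build a theory of positivity and symmetry for mixed
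operators whose components have opposite signs. The model case is
\begin{equation}\label{eq.model}
\LL_\gamma:=-\Delta-\gamma(-\Delta)^s,\qquad s\in(0,1),\quad\gamma>0,
\end{equation}
where $(-\Delta)^s$ is the Fourier multiplier on $\RN$ with symbol $|\xi|^{2s}$.
More generally, we deal with
\begin{equation}\label{eq.L}
\LL:=\int(-\Delta)^s\,\d\mu(s),\qquad \mu=\mu^+-\mu^-,
\end{equation}
where $\mu^\pm$ are finite nonnegative Borel measures with compact support in
$[0,\infty)$. Signed superpositions of this kind were introduced in~\cite{DPSV}.
In population models, the positive part describes dispersal and the negative part
describes concentration, see~\cite{DPLSV1}.

The maximum principles for $-\Delta+(-\Delta)^s$ were established by Biagi,
Dipierro, Valdinoci and Vecchi~\cite{BDVV}, and the method of moving planes was
carried out in~\cite{BDVVsym}. It is stressed in~\cite{BDVV} that the signs
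matter. By the theorem of Bony, Courr\`ege and Priouret~\cite{BCP}, the
pointwise maximum principle requires a nonnegative jump kernel, and the kernel
of~\eqref{eq.model} is negative. An explicit counterexample with nonnegative
exterior data is given in~\cite{DPLSV1} for every $\gamma>0$. Moreover,
replacing $u$ by $|u|$ can only \emph{increase} the energy of~\eqref{eq.model}.
So even the sign of a ground state is unclear.

The available results on this question are perturbative. Given a bounded open
set $\Omega$, let
$$\gamma_1(\Omega):=\min_{u\in H^1_0(\Omega)\setminus\{0\}}
\frac{\|\nabla u\|^2_{L^2}}{[u]_s^2},\qquad
[u]_s^2:=\int_{\RN}|\xi|^{2s}|\widehat u|^2\,\d\xi,$$
so that $\LL_\gamma$ is coercive exactly when $\gamma<\gamma_1(\Omega)$.
Dipierro, Proietti Lippi, Sportelli and Valdinoci~\cite{DPLSV2} showed that, in
a smooth connected domain, the minimizer has one sign if $s$ is small enough,
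while in a disconnected domain it changes sign. Solutions of the critical
equation for $\LL_\gamma$ were constructed in~\cite{BDVVcrit}, with no
information on their sign. Biagi and Vecchi~\cite{BV} then proved that the
ground states of the Lane--Emden equation have one sign if $s$ is small and
$\gamma$ is close to $\gamma_1(\Omega)$. We do not know of any version of the
method of moving planes for these operators.

\medskip

We now present our results. Throughout, $N\ge2$ and $B=B_R\subset\RN$ is the
open ball of radius $R$ centered at the origin. We denote by $\EE$ the bilinear
form of $\LL$, and by $\X(\Omega)$ the energy space of functions vanishing
outside $\Omega$. For~\eqref{eq.model} this space is $H^1_0(\Omega)$. We say that
$\LL$ \emph{satisfies the maximum principle in $\Omega$} if every
$u\in\X(\Omega)$ with $\LL u\ge0$ weakly in $\Omega$ is nonnegative. The precise
setting is in Definition~\ref{def.weak}.

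In a ball, the wrong sign does not destroy this property until coercivity is lost.

\begin{theorem}\label{thm.model}
Let $s\in(0,1)$ and $0<\gamma<\gamma_1(B)$. If $u\in H^1_0(B)$ weakly satisfies
$\LL_\gamma u\ge0$ in $B$, then either $u\equiv0$ or there is $c>0$ such that
$$u(x)\ge c\,(R-|x|)\qquad\text{for a.e. }x\in B.$$
The threshold is optimal: there is $\delta>0$ such that the maximum principle in
$B$ fails for every $\gamma\in[\gamma_1(B),\gamma_1(B)+\delta)$.
\end{theorem}

For general measures we assume that there exists $a>0$ such that
\begin{equation}\label{eq.H}
\operatorname{supp}\mu^-\subseteq[0,a],\qquad
\operatorname{supp}\mu^+\subseteq[a,a+1],\qquad \mu^+\big((a,a+1]\big)>0.
\end{equation}
For operators of order at most two, this essentially says that the negative
orders lie below the positive ones. Higher orders are allowed as well, and
$\mu^-$ need not be small.

\begin{theorem}\label{thm.MP}
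Assume~\eqref{eq.H}, and let $\LL$ be coercive in $B$. If $u\in\X(B)$ weakly
satisfies $\LL u\ge0$ in $B$, then either $u\equiv0$, or $u$ has positive
essential infimum on every compact subset of~$B$.
\end{theorem}

The ordering of the signs is also necessary, in the following sense.

\begin{theorem}\label{thm.signs}
Let $0\le s_1<\dots<s_m\le1$ with $s_m>0$, and let
$\sigma_1,\dots,\sigma_m\in\{-1,1\}$ with $\sigma_m=1$. The following are
equivalent:
\begin{itemize}
\item[(i)] for all $c_1,\dots,c_m>0$, the operator
$\sum_i\sigma_ic_i(-\Delta)^{s_i}$ satisfies the maximum principle in every ball
in which it is coercive;
\item[(ii)] the sequence $\sigma_1,\dots,\sigma_m$ changes sign at most once.
\end{itemize}
\end{theorem}

Thus the pointwise maximum principle of~\cite{BCP} allows no change of sign among
the positive exponents, whereas the Dirichlet problem in balls allows exactly one.

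\medskip

We turn to symmetry, which is the core of the paper. Theorem~\ref{thm.MP} is not
enough to move planes, because that method needs a maximum principle for
antisymmetric functions in spherical caps. Positivity is sensitive to the
shape of the domain: we show in Appendix~\ref{sec.appendix} that for all $s$ and
$\gamma$ it fails in some ellipsoid in which $\LL_\gamma$ is coercive.

The next result provides the missing tool. Let $G$ be the solution operator of
the Dirichlet problem in $B$. Given a half-space $H$, we write $\bar x$ for the
reflection of $x$ across $\de H$, and $\bar f(x):=f(\bar x)$. Functions on $B$
are extended by zero, and $f^*$ is the symmetric decreasing rearrangement of $f$.

\begin{theorem}\label{thm.refl}
Assume~\eqref{eq.H}, let $\LL$ be coercive in $B$, and let $f,g\in L^2(B)$ be
nonnegative.
\begin{itemize}
\item[(i)] Let $H$ be an open half-space with $0\notin H$, and set $u:=Gf$. If
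$\bar f\ge f$ a.e.\ in $H$, then $\bar u\ge u$ a.e.\ in $H$. If in addition
$\bar f\not\equiv f$, then $\bar u>u$ a.e.\ in $H\cap B$.
\item[(ii)] We have
$\displaystyle\int_Bf\,Gg\,\d x\le\int_Bf^*\,Gg^*\,\d x$.
\end{itemize}
\end{theorem}

Our main consequence is a symmetry theorem in the spirit of Gidas, Ni and
Nirenberg~\cite{GNN}. It concerns all nonnegative solutions, not only minimizers.

\begin{theorem}\label{thm.GNN}
Assume~\eqref{eq.H}, and let $\LL$ be coercive in $B$. Let
$F:[0,\infty)\to[0,\infty)$ be nondecreasing, locally Lipschitz, and positive on
$(0,\infty)$. Let $u\in\X(B)$, $u\ge0$, $u\not\equiv0$, be a weak solution of
$$\begin{cases}\LL u=F(u)&\text{in }B,\\ u=0&\text{in }\RN\setminus B.\end{cases}$$
Suppose either that $u$ is bounded, or that, for some $q>2$, the space $\X(B)$ is
continuously embedded in $L^q(B)$ and
\begin{equation}\label{eq.growth}
F'(t)\le C(1+t^{q-2})\qquad\text{for a.e. }t>0.
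\end{equation}
Then $u$ is positive, radial and strictly decreasing in $B$, up to a null set.
\end{theorem}

Condition~\eqref{eq.growth} allows the critical Sobolev exponent. In the ball,
we can also remove the restrictions on $s$ and $\gamma$ from the results
of~\cite{DPLSV2,BV} recalled above.

\begin{corollary}\label{cor.ground}
{\rm(i)} Assume~\eqref{eq.H}, let $\LL$ be coercive in $B$, and let
$q\in(1,\infty)$ be such that $\X(B)$ is continuously embedded in $L^q(B)$. Then
every minimizer of $\EE(u,u)/\|u\|_{L^q}^2$ is, up to sign, positive, radial and
strictly decreasing. In particular, the first Dirichlet eigenvalue of $\LL$ is
simple.

{\rm(ii)} For every $s\in(0,1)$, the first eigenvalue $\gamma_1(B)$ of
$-\Delta u=\gamma(-\Delta)^su$ is simple, and it has a positive radial
eigenfunction.
\end{corollary}

These statements place~\eqref{eq.model}, although it has order two, next to the
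polyharmonic operators. For the latter, positivity in balls is due to
Boggio~\cite{Boggio}, and it was extended to real powers in~\cite{DG,AJS}.
Small perturbations by lower order derivatives were treated in~\cite{GS}, and
radial solutions of fourth order problems in~\cite{LW}. Ferrero, Gazzola and
Weth~\cite{FGW} and Berchio, Gazzola and Weth~\cite{BGW} showed that reflection
inequalities for the Green function can replace the maximum principle in
symmetry arguments. Our passage from such inequalities to
Theorem~\ref{thm.GNN} and Corollary~\ref{cor.ground}(i) follows their idea,
together with the integral form of moving planes of~\cite{CLO}. In~\cite{FGW,BGW},
however, the inequalities are read off from Boggio's explicit formula. Our
operators have no scaling or conformal invariance, and no such formula is
available.

Let us explain what takes its place. The symbol of $\LL$ is
$|\xi|^{2a}\Psi(|\xi|^2)$, and~\eqref{eq.H} makes $\Psi'$ completely monotone.
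We remove the factor $|\xi|^{2a}$ by a positive integral operator $M$ which
preserves supports in balls centered at the origin. This operator is classical:
it is the one-sided ball potential used by Rubin~\cite{Rubin} to factorize Riesz
potentials, and on each spherical harmonic it is Sonine's integral (see
also~\cite{DKK} for the use of Bochner's relation in nonlocal problems in balls).
Conjugation by $M$ turns $-\Delta$ into a new operator $A$, and the Dirichlet
problem for $\LL$ into that for $\Psi(A)$. For instance, $\LL_\gamma$ becomes
$A^{1-s}-\gamma$, where the wrong sign only affects a term of order zero. Since
$A$ has a positive heat kernel, the maximum principle follows.

Reflections across planes that miss the origin are not compatible with $M$, so
Theorem~\ref{thm.refl} needs two more facts. First, conjugation by $M$ turns a
derivative into an operator which still obeys the Leibniz rule against radial
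functions. This gives an analogue of Hadamard's variational formula, and shows
that the Green function decreases in $|x|$ and $|y|$ when $|x-y|$ is fixed.
Second, differentiation with respect to $|x-y|^2$ raises the dimension by two, as
in the ``dimension walk'' known from the theory of positive definite functions.
Using the first fact in all the dimensions $N,N+2,N+4,\dots$ at once, we obtain
the sign of the mixed derivative that governs reflections.

\medskip

The paper is structured as follows. Section~\ref{sec.weak} contains the
functional setting and a series representation of the solution operator. In
Section~\ref{sec.MP} we prove the maximum principles. Section~\ref{sec.sym}
contains the proofs of Theorems~\ref{thm.refl} and~\ref{thm.GNN} and of
Corollary~\ref{cor.ground}. The counterexamples, which complete the proofs of
Theorems~\ref{thm.model} and~\ref{thm.signs}, are in Appendix~\ref{sec.appendix}.

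\section{Weak solutions and their representation}\label{sec.weak}

\subsection{The functional setting}
We use the unitary Fourier transform, and $\langle\cdot,\cdot\rangle$ is the
scalar product of $L^2$. Set
$$\Lambda^\pm(\zeta):=\int\zeta^s\,\d\mu^\pm(s),\qquad
\EE(u,v):=\int_{\RN}(\Lambda^+-\Lambda^-)(|\xi|^2)\,
\widehat u\,\overline{\widehat v}\,\d\xi.$$
For all the operators in this paper, $\Lambda^-\le C(1+\Lambda^+)$. We let
$\X(\Omega)$ be the closure of $C_0^\infty(\Omega)$ in the norm given by
$$\|u\|_{\X}^2:=\int_{\RN}\big(1+\Lambda^+(|\xi|^2)\big)|\widehat u|^2\,\d\xi.$$
By dilation and mollification, $\X(B)$ consists of all the functions of finite
norm which vanish a.e.\ outside $B$.

\begin{definition}\label{def.weak}
A function $u\in\X(\Omega)$ is a \emph{weak solution} of $\LL u=f$ in $\Omega$ if
$\EE(u,v)=\int_\Omega fv\,\d x$ for all $v\in\X(\Omega)$. It \emph{weakly
satisfies} $\LL u\ge0$ in $\Omega$ if $\EE(u,v)\ge0$ for all nonnegative
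$v\in\X(\Omega)$. The operator $\LL$ is \emph{coercive} in $\Omega$ if
$\EE(u,u)\ge c\|u\|_{\X}^2$ on $\X(\Omega)$ for some $c>0$.
\end{definition}

If $\LL$ is coercive, then for each $f\in L^2(\RN)$ there is a unique weak
solution $Gf$. It depends only on $f\one_\Omega$, and $G$ is bounded and
self-adjoint on $L^2(\RN)$.

For the rest of this section we assume~\eqref{eq.H}, and that $\LL$ is coercive
in $B$. We work simultaneously in the dimensions $n\in\{N,N+2,N+4,\dots\}$, and
$B$ denotes the ball of radius $R$ in each of them.

\subsection{Removing the factor $|\xi|^{2a}$}
The facts on Bessel functions and spherical harmonics recalled below can be found
in~\cite{Watson} and~\cite[Chapter~IV]{SW}. For $\nu\ge0$ let
$j_\nu(y):=y^{-\nu}J_\nu(y)$, so that
\begin{equation}\label{eq.j}
|j_\nu|\le\frac1{2^\nu\Gamma(\nu+1)},\qquad j_\nu'(y)=-y\,j_{\nu+1}(y).
\end{equation}
The Hankel transform
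$\mathsf H_\nu W(k):=\int_0^\infty W(r)j_\nu(kr)r^{2\nu+1}\d r$ is a unitary
involution of $L^2(r^{2\nu+1}\d r)$, and it preserves even Schwartz functions.

The letter $p$ stands for a homogeneous harmonic polynomial on $\R^n$. Its
degree is $\ell$, and we put
$$\nu:=\nu_n+\ell,\qquad\nu_n:=\tfrac n2-1.$$
By Bochner's relation, the Fourier transform of $W(|x|)p(x)$ is
$(-i)^\ell p(\xi)\,\mathsf H_\nu W(|\xi|)$.

Let $\mathcal C$ be the space of finite sums of products $Wp$, with $W$ a smooth
function of $|x|^2$. Let $\mathcal S$, $\DD$ and $\DD(B)$ be its subspaces of
Schwartz functions, of compactly supported functions, and of functions with
compact support in $B$. Since $\DD(B)$ contains the products of polynomials and
radial cut-off functions, its elements approximate those of $C_0^\infty(B)$ in
any $C^k$ norm. Likewise, its nonnegative elements approximate uniformly the
nonnegative continuous functions with compact support in $B$.

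Let $\HH:=L^2(\R^n,|x|^{2a}\d x)$, with scalar product $(\cdot,\cdot)_a$. Let
$\HH(B)\subset\HH$ and $\Y(B)\subset H^a(\R^n)$ be the subspaces of functions
vanishing outside $B$. On $\Y(B)$, the seminorm $[\,\cdot\,]_a$ is an equivalent
norm. The formula
$$\FF_a(Wp):=(-i)^\ell\,p\;\mathsf H_{\nu+a}W$$
defines a unitary operator on the complexification of $\HH$, and we set
$$A:=\FF_a^{-1}|\xi|^2\FF_a.$$
Finally, for $w\in\DD$ we define
\begin{equation}\label{eq.M}
Mw(x):=\frac{2^{1-a}}{\Gamma(a)\,|S^{n-1}|}\int_{\{|z|>|x|\}}
\frac{(|z|^2-|x|^2)^a}{|x-z|^n}\,w(z)\,\d z.
\end{equation}

\begin{lemma}\label{lem.M}
For $w\in\DD$ we have $\widehat{Mw}=\FF_aw$. The operator $M$ extends to an
isometry of $\HH(B)$ onto $(\Y(B),[\,\cdot\,]_a)$, and the same identity holds on
$\HH(B)$. If $w\in\HH(B)$ is nonnegative, then
\begin{equation}\label{eq.Mlow}
Mw(x)\ge c\int_B(|z|^2-|x|^2)_+^a\,w(z)\,\d z\qquad\text{for a.e. }x\in B,
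\end{equation}
with $c=c(n,a,R)>0$.
\end{lemma}

\begin{proof}
We integrate over spheres in~\eqref{eq.M} and use Poisson's formula for $p$. This
gives $M(Wp)=(\mathcal I_aW)p$, where
$$\mathcal I_aW(r):=\frac{2^{1-a}}{\Gamma(a)}
\int_r^\infty(\rho^2-r^2)^{a-1}W(\rho)\,\rho\,\d\rho.$$
Sonine's first integral reads
$$\rho^{2\nu+2a}j_{\nu+a}(k\rho)=\frac{2^{1-a}}{\Gamma(a)}
\int_0^\rho(\rho^2-r^2)^{a-1}j_\nu(kr)\,r^{2\nu+1}\,\d r.$$
Hence $\mathsf H_\nu\mathcal I_aW=\mathsf H_{\nu+a}W$ by Fubini's theorem. This
proves that $\widehat{Mw}=\FF_aw$, and so $[Mw]_a^2=(w,w)_a$.

In the variable $y=r^2/2$, the operator $\mathcal I_a$ is the Weyl integral
$\Gamma(a)^{-1}\int_0^\infty\sigma^{a-1}W(y+\sigma)\,\d\sigma$. It is a bijection
of the smooth functions with compact support in $[0,R^2/2)$, with inverse
$(-\de_y)^m\mathcal I_{m-a}$ for any integer $m>a$. So $M$ maps $\DD(B)$ onto
itself. As $\DD(B)$ is dense both in $\HH(B)$ and in $\Y(B)$, the extension is
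onto. Inequality~\eqref{eq.Mlow} follows from $|x-z|\le2R$ if $w\in\DD(B)$, and
by approximation in general.
\end{proof}

\subsection{Kernels in all dimensions}
Let $Z^n_\ell(\theta\cdot\theta')$ be the reproducing kernel of the spherical
harmonics of degree $\ell$ on $S^{n-1}$. In terms of Gegenbauer polynomials,
$$Z^n_\ell=\frac{\nu_n+\ell}{\nu_n\,|S^{n-1}|}\,C_\ell^{\nu_n},$$
with the usual limit when $n=2$. From
$(C_\ell^{\nu_n})'=2\nu_nC_{\ell-1}^{\nu_n+1}$ and
$|S^{n+1}|=\pi|S^{n-1}|/(\nu_n+1)$ we get
\begin{equation}\label{eq.Zwalk}
(Z^n_\ell)'=2\pi Z^{n+2}_{\ell-1}.
\end{equation}
The polynomial $Z_\ell^n$ has degree $\ell$ and is bounded by $C(1+\ell)^n$ on
$[-1,1]$. By Bernstein's lemma on the growth of polynomials,
$|Z_\ell^n(t)|\le C(1+\ell)^n(1+2|t|)^\ell$ for all $t\in\mathbb C$.

\begin{definition}
A \emph{family} is a sequence $P=(P_\nu)$ of functions in $C^1([0,\infty)^2)$,
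indexed by $\nu\in\{\nu_N,\nu_N+1,\dots\}$, such that on each bounded set
$|P_\nu|+|\nabla P_\nu|\le C^{\nu+1}/\Gamma(\nu+1)$ for some $C$. We put
$$P^n(r,\rho,t):=\sum_{\ell\ge0}P_{\nu_n+\ell}(r,\rho)\,(r\rho)^\ell Z_\ell^n(t),
\qquad P^n(x,z):=P^n\Big(|x|,|z|,\frac{x\cdot z}{|x||z|}\Big).$$
The family is \emph{positive} if $P^n(x,z)\ge0$ on $\R^n\times\R^n$ for every
$n\in\{N,N+2,\dots\}$.
\end{definition}

The series and its first derivatives in $r$ and $\rho$ converge locally uniformly
for $t\in\mathbb C$, so they are entire in $t$. The reproducing property gives,
for $Wp\in\DD$,
\begin{equation}\label{eq.sector}
\int_{\R^n}P^n(x,z)\,W(|z|)p(z)\,|z|^{2a}\d z
=p(x)\int_0^\infty P_\nu(|x|,\rho)W(\rho)\,\rho^{2\nu+2a+1}\d\rho.
\end{equation}
Also, by~\eqref{eq.Zwalk},
\begin{equation}\label{eq.walk}
\de_tP^n=2\pi r\rho\,P^{n+2}.
\end{equation}
In particular, if $P$ is positive, then $P^n$ is nondecreasing in $t\in[-1,1]$.

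\begin{lemma}\label{lem.heat}
Let $\kappa\ne0$ be a finite nonnegative measure with compact support in
$(0,\infty)$, and let $K:=\int e^{-\tau A}\d\kappa(\tau)$. There is a positive
family $h$ such that $h^n$ is the kernel of $K$ with respect to $|z|^{2a}\d z$.
Moreover, $h^n(x,z)>0$ for $x,z\ne0$.
\end{lemma}

\begin{proof}
We take
$$h_\nu(r,\rho):=\iint e^{-\tau k^2}j_{\nu+a}(kr)\,j_{\nu+a}(k\rho)\,
k^{2\nu+2a+1}\,\d k\,\d\kappa(\tau).$$
This is a family by~\eqref{eq.j}, and $h^n$ is the kernel of $K$
by~\eqref{eq.sector}. For the sign, it suffices to consider $\kappa=\delta_\tau$.
By Weber's integral, with $Y:=r\rho/(2\tau)$,
$$h^n(r,\rho,t)=\frac{e^{-(r^2+\rho^2)/(4\tau)}}{2\tau\,(r\rho)^{\nu_n+a}}
\sum_{\ell\ge0}I_{\nu_n+\ell+a}(Y)\,Z_\ell^n(t).$$
We use the two classical identities
$$I_{\nu+a}(Y)=\int_0^Y\frac{a\,I_a(Y-y)}{Y-y}\,I_\nu(y)\,\d y,\qquad
\sum_{\ell\ge0}I_{\nu_n+\ell}(y)Z_\ell^n(t)=\frac{y^{\nu_n}e^{yt}}{(2\pi)^{n/2}}.$$
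The second is Gegenbauer's expansion. The first holds because the Laplace
transforms of $I_\nu(y)$ and $aI_a(y)/y$ at $\sigma>1$ are
$(\sigma^2-1)^{-1/2}(\sigma+\sqrt{\sigma^2-1})^{-\nu}$ and
$(\sigma+\sqrt{\sigma^2-1})^{-a}$. Therefore
\[\sum_{\ell\ge0}I_{\nu_n+\ell+a}(Y)Z_\ell^n(t)
=\frac1{(2\pi)^{n/2}}\int_0^Y\frac{a\,I_a(Y-y)}{Y-y}\,y^{\nu_n}e^{yt}\,\d y>0.
\qedhere\]
\end{proof}

\subsection{A series for the solution operator}
For $\e\in(0,1)$, $\sigma\in[-a,1]$ and $\zeta>0$, let
$$\psi_{\sigma,\e}(\zeta):=\begin{cases}
(1-e^{-\e\zeta})/\e&\text{if }\sigma=1,\\[3pt]
\frac{\sigma}{\Gamma(1-\sigma)}\int_\e^{1/\e}(1-e^{-\tau\zeta})\,
\tau^{-1-\sigma}\d\tau&\text{if }0<\sigma<1,\\[3pt]
1&\text{if }\sigma=0,\\[3pt]
\frac1{\Gamma(-\sigma)}\int_\e^{1/\e}e^{-\tau\zeta}\,\tau^{-1-\sigma}\d\tau
&\text{if }\sigma<0.\end{cases}$$
These functions are nonnegative and increase to $\zeta^\sigma$ as $\e\searrow0$.
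Hence $\Psi^\pm_\e:=\int\psi_{s-a,\e}\,\d\mu^\pm(s)$ increases to
$\Psi^\pm(\zeta):=\zeta^{-a}\Lambda^\pm(\zeta)$. By~\eqref{eq.H}, $\Psi_\e^+$ is
nondecreasing in $\zeta$, and $\Psi^+(\zeta)\to\infty$ as $\zeta\to\infty$.
The key consequence of~\eqref{eq.H} is that
\begin{equation}\label{eq.Psi}
\Psi_\e(\zeta):=\Psi_\e^+(\zeta)-\Psi_\e^-(\zeta)
=C_\e-\int e^{-\tau\zeta}\,\d\kappa_\e(\tau),
\end{equation}
where $C_\e\in\R$ and $\kappa_\e\neq0$ is a finite \emph{nonnegative} measure on
$[\e,1/\e]$. Let $\EE_\e$ be the form on $\Y(B)$, in dimension $N$, with symbol
$|\xi|^{2a}\Psi_\e(|\xi|^2)$.

\begin{lemma}\label{lem.approx}
There is $c_0>0$ such that $\EE_\e(u,u)\ge c_0[u]_a^2$ on $\Y(B)$ for all small
$\e$. If $G_\e$ is the solution operator of $\EE_\e$, then $G_\e f\to Gf$ in
$L^2$ as $\e\to0$, for each $f\in L^2(\RN)$.
\end{lemma}

\begin{proof}
Suppose that $\e_j\to0$, that $u_j$ is bounded in $\Y(B)$, and that
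$\EE_{\e_j}(u_j,u_j)\le C$. We claim that, along a subsequence,
\begin{equation}\label{eq.cpt}
u_j\to u\text{ in }H^a(\RN),\qquad u\in\X(B),\qquad
\EE(u,u)\le\liminf_j\EE_{\e_j}(u_j,u_j).
\end{equation}
By Rellich's theorem we may assume that $u_j\to u$ in $L^2$, and then
$\widehat u_j\to\widehat u$ pointwise. Since
$\zeta^a\Psi_\e^-(\zeta)\le C(1+\zeta^a)$, the integrals
$\int|\xi|^{2a}\Psi^+_{\e_j}(|\xi|^2)|\widehat u_j|^2\d\xi$ are bounded. So
$$\limsup_j\int_{\{|\xi|^2>T\}}|\xi|^{2a}|\widehat u_j|^2\,\d\xi
\le\frac C{\Psi^+(T)},$$
which tends to zero as $T\to\infty$. This gives the convergence in $H^a$. The
negative parts of the forms then converge, and Fatou's lemma applies to the
positive parts. This proves~\eqref{eq.cpt}.

If the first assertion were false, we could find such a sequence with $[u_j]_a=1$
and $\limsup_j\EE_{\e_j}(u_j,u_j)\le0$. By~\eqref{eq.cpt}, this contradicts the
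coercivity of $\LL$.

Consequently, \eqref{eq.cpt} applies to $u_j:=G_{\e_j}f$. For
$v\in C_0^\infty(B)$ we have
$\langle f,v\rangle=\EE_{\e_j}(u_j,v)\to\EE(u,v)$, and so $u=Gf$.
\end{proof}

From now on $\e$ is small as in Lemma~\ref{lem.approx}. Let
$K_\e:=\int e^{-\tau A}\d\kappa_\e(\tau)$. By Lemma~\ref{lem.M}
and~\eqref{eq.Psi}, in dimension $N$,
\begin{equation}\label{eq.lift}
\EE_\e(Mw,Mw')=C_\e(w,w')_a-(K_\e w,w')_a\qquad\text{for }w,w'\in\HH(B).
\end{equation}
Since $K_\e$ is positive semidefinite, Lemma~\ref{lem.approx} gives
\begin{equation}\label{eq.norm}
\|\one_BK_\e\one_B\|_{\HH\to\HH}\le C_\e-c_0.
\end{equation}
The operator $\one_BK_\e\one_B$ is an orthogonal sum of radial operators which
depend only on $\nu$. Every index $\nu$ occurring in dimension $n$ also occurs in
dimension $N$. So~\eqref{eq.norm} holds for every $n\in\{N,N+2,\dots\}$, and we
may define
\begin{equation}\label{eq.series}
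\RR_\e:=(C_\e-\one_BK_\e\one_B)^{-1}
=\sum_{j\ge0}C_\e^{-j-1}(\one_BK_\e\one_B)^j,\qquad G^n_\e:=M\RR_\e M^*.
\end{equation}
Here $\RR_\e$ acts on $\HH(B)$, and $M^*$ is the adjoint of
$M:\HH(B)\to L^2(\R^n)$. As $M$ is onto $\Y(B)$, identity~\eqref{eq.lift} shows
that $G_\e^N=G_\e$.

\section{Maximum principles for $\LL$}\label{sec.MP}

Every factor in~\eqref{eq.series} preserves positivity. We need a quantitative
form of this fact.

\begin{lemma}\label{lem.lower}
Assume~\eqref{eq.H}, and let $\LL$ be coercive in $B$. Let $n\in\{N,N+2,\dots\}$
and $B':=B_{R'}$ with $0<R'<R$. There is $c>0$, independent of $\e$, such that
\begin{equation}\label{eq.lower}
\langle f,G^n_\e g\rangle\ge c\int_{B'}f\,\d x\int_{B'}g\,\d x
\qquad\text{for all nonnegative }f,g\in L^2(\R^n).
\end{equation}
For $n=N$, the same inequality holds with $G$ in place of $G_\e^n$.
\end{lemma}

\begin{proof}
Fix a radial $\chi\in C_0^\infty(B\setminus\overline{B'})$ with $\chi\ge0$ and
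$\chi\not\equiv0$. By~\eqref{eq.Mlow}, $Mw\ge c\,(w,\chi)_a\one_{B'}$ whenever
$w\ge0$. By duality, $M^*f\ge c\,\chi\int_{B'}f$ whenever $f\ge0$. By
Lemma~\ref{lem.heat} and~\eqref{eq.series}, $\RR_\e$ preserves positivity. Hence
$$\langle f,G_\e^ng\rangle=(M^*f,\RR_\e M^*g)_a
\ge c^2\,(\chi,\RR_\e\chi)_a\int_{B'}f\int_{B'}g.$$
By the Cauchy--Schwarz inequality,
$$(\chi,\chi)_a^2\le(\chi,\RR_\e\chi)_a\,(\chi,\Psi_\e(A)\chi)_a
\le(\chi,\RR_\e\chi)_a\,(\chi,\Psi^+(A)\chi)_a.$$
The last factor is finite because $\FF_a\chi$ is a Schwartz function. This
proves~\eqref{eq.lower}. The statement for $G$ follows from
Lemma~\ref{lem.approx}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.MP}]
Let $u\not\equiv0$. Every test function is a difference of nonnegative test
functions. So, by coercivity, there is a nonnegative $v_0\in C_0^\infty(B)$ with
$\EE(u,v_0)>0$. Take any $B'=B_{R'}$, with $R'<R$, containing the support of
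$v_0$. For nonnegative $f\in L^2(B)$, Lemma~\ref{lem.lower} gives
$Gf\ge c\,v_0\int_{B'}f$. Since $\LL u\ge0$,
$$\langle u,f\rangle=\EE(u,Gf)\ge c\,\EE(u,v_0)\int_{B'}f\,\d x.$$
Thus $u\ge c\,\EE(u,v_0)\one_{B'}$ a.e.\ in $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.model}, first part]
The measure $\mu=\delta_1-\gamma\delta_s$ satisfies~\eqref{eq.H} with $a=s$, also
for $\gamma=0$. In~\eqref{eq.Psi}, the measure $\kappa_\e$ does not depend on
$\gamma$, while $C_\e$ decreases with $\gamma$. We compare the
series~\eqref{eq.series} term by term and let $\e\to0$. This gives
$$Gf\ge G_{\Delta}f\qquad\text{for all nonnegative }f\in L^2(B),$$
where $G_\Delta$ is the solution operator of $-\Delta$ in $B$. The kernel of
$G_\Delta$ is bounded below by $c\,(R-|x|)(R-|y|)$. So, with $v_0$ as in the
previous proof, $Gf\ge c\,v_0\int_B(R-|y|)f(y)\,\d y$, and
$$\langle u,f\rangle=\EE(u,Gf)\ge c\,\EE(u,v_0)\int_B(R-|y|)f(y)\,\d y.$$
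This is the desired bound. Optimality is proved in Section~\ref{app.threshold}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.signs}, {\rm(ii)}$\Rightarrow${\rm(i)}]
If $\sigma_j=-1$ and $\sigma_{j+1}=1$, then~\eqref{eq.H} holds for any
$a\in(s_j,s_{j+1})$, and Theorem~\ref{thm.MP} applies. If all the signs are
positive, the claim is the classical one, obtained by testing with the negative
part of $u$, see~\cite[Theorem~1.1]{DPLSV1}.
\end{proof}

\begin{remark}
For $\LL_\gamma$, exterior data act with the reversed sign, which explains the
counterexample in~\cite{DPLSV1}. Let $u=v+g$, with $v\in H^1_0(B)$,
$g\in H^1(\RN)$, $g=0$ in $B$ and $g\le0$. For nonnegative $\psi\in H^1_0(B)$,
$$\EE(g,\psi)=\gamma\,c_{N,s}\iint\frac{\psi(x)g(y)}{|x-y|^{N+2s}}\,\d x\,\d y\le0,$$
where $c_{N,s}$ is the usual constant of the fractional Laplacian. Hence, if
$0<\gamma<\gamma_1(B)$ and $\LL_\gamma u\ge0$ in $B$, then $\LL_\gamma v\ge0$ in
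$B$, and $u\ge0$ in $B$.
\end{remark}

\section{Reflection inequalities and radial symmetry for $\LL$}\label{sec.sym}

In this section we assume~\eqref{eq.H}, and that $\LL$ is coercive in $B$.

\subsection{Monotonicity of the terms of the series}
We study a regularized version of each term of~\eqref{eq.series}. Fix $\e$, write
$K:=K_\e$, and let $h$ be the family given by Lemma~\ref{lem.heat}. Fix also
$\delta>0$, an integer $j\ge0$, and a radial nonincreasing function
$\varphi\in C_0^\infty(B)$ with $0\le\varphi\le1$.

Let $E:=e^{\delta\Delta}M$ and
$$b_\nu(r,\rho):=\int_0^\infty e^{-\delta k^2}j_\nu(kr)\,j_{\nu+a}(k\rho)\,
k^{2\nu+1}\d k.$$
By~\eqref{eq.j}, $b$ is a family. By Lemma~\ref{lem.M} and~\eqref{eq.sector},
$b^n$ is the kernel of $E$ on $\DD$ with respect to $|z|^{2a}\d z$. Since $E$
preserves positivity, $b$ is positive. So is its transpose
$b^{\mathsf T}_\nu(r,\rho):=b_\nu(\rho,r)$.

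Given two families $P$ and $Q$, we define a new family by
$$(P\circ Q)_\nu(r,\rho):=\int_0^RP_\nu(r,\sigma)\,\varphi(\sigma)\,
Q_\nu(\sigma,\rho)\,\sigma^{2\nu+2a+1}\d\sigma.$$
By the orthogonality of spherical harmonics,
$(P\circ Q)^n(x,y)=\int P^n(x,z)\varphi(z)Q^n(z,y)|z|^{2a}\d z$. So this product
preserves positivity. We consider the positive family
\begin{equation}\label{eq.Phi}
\Phi:=b\circ\underbrace{h\circ\dots\circ h}_{j\text{ times}}\circ\,b^{\mathsf T}.
\end{equation}
Then $\Phi^n$ is the kernel, with respect to Lebesgue measure, of
$e^{\delta\Delta}M\varphi(K\varphi)^jM^*e^{\delta\Delta}$. In particular, it is
smooth on $\R^n\times\R^n$.

The following identity plays the role of Hadamard's formula for a translation of
the ball.

\begin{lemma}\label{lem.Hadamard}
There are positive families $P_0,\dots,P_j$ and $Q_0,\dots,Q_j$ such that, for
each $n$ and each unit vector $\omega\in\R^n$,
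\begin{equation}\label{eq.Hadamard}
\omega\cdot(\nabla_x+\nabla_y)\Phi^n(x,y)=\sum_{i=0}^j\int_{\R^n}
P_i^n(x,z)\,\de_\omega\varphi(z)\,Q_i^n(z,y)\,|z|^{2a}\d z.
\end{equation}
\end{lemma}

\begin{proof}
Define $T:\mathcal C\to\mathcal C$ by
$$T(Wp):=\de_\omega(Wp)+\frac a\nu\,W\,\de_\omega p,$$
the last term being zero if $\ell=0$. That term commutes with multiplication by
radial functions, so
\begin{equation}\label{eq.Leibniz}
T(\varphi w)-\varphi\,Tw=(\de_\omega\varphi)\,w\qquad\text{for }w\in\mathcal C.
\end{equation}
We claim that
\begin{equation}\label{eq.FT}
\FF_aTw=i(\xi\cdot\omega)\,\FF_aw\qquad\text{for }w\in\mathcal S.
\end{equation}
Indeed, $(x\cdot\omega)p=p^++\frac{|x|^2}{2\nu}\de_\omega p$, where $p^+$ is
harmonic and homogeneous of degree $\ell+1$. With $r=|x|$, this gives
$$T(Wp)=\frac{W'}r\,p^++\frac{rW'+2(\nu+a)W}{2\nu}\,\de_\omega p.$$
Integration by parts and the recurrences for $j_\nu$ yield, with $\alpha:=\nu+a$,
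$$\mathsf H_{\alpha+1}(W'/r)=-\mathsf H_\alpha W,\qquad
\mathsf H_{\alpha-1}(rW'+2\alpha W)=k^2\,\mathsf H_\alpha W,$$
the second formula being needed only for $\ell\ge1$. Therefore
$$\FF_aT(Wp)=i(-i)^\ell\Big(p^++\frac{|\xi|^2}{2\nu}\de_\omega p\Big)
\mathsf H_\alpha W,$$
which is~\eqref{eq.FT}.

By~\eqref{eq.FT}, the operator $T$ is skew-symmetric on $\mathcal S$ for
$(\cdot,\cdot)_a$, it commutes with $K$ on $\mathcal S$, and $\de_\omega E=ET$ on
$\DD$. Using a radial cut-off function, we see that $(Tw,w')_a=-(w,Tw')_a$ also
holds for $w\in\mathcal C$ and $w'\in\DD$.

For $f\in\DD$, let $E^*f(z):=\int b^n(x,z)f(x)\,\d x$, which belongs to
$\mathcal C$. For every $w\in\DD$,
$$(E^*\de_\omega f,w)_a=-\langle f,\de_\omega Ew\rangle=-(E^*f,Tw)_a=(TE^*f,w)_a.$$
Thus $E^*\de_\omega=TE^*$ on $\DD$. Setting $U:=\varphi(K\varphi)^j$ and
using~\eqref{eq.Leibniz}, we find
$$\de_\omega EUE^*f-EUE^*\de_\omega f=E(TU-UT)E^*f
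=\sum_{i=0}^jE(\varphi K)^i(\de_\omega\varphi)(K\varphi)^{j-i}E^*f.$$
Since $f\in\DD$ is arbitrary, the kernels of the two sides agree. This
is~\eqref{eq.Hadamard}, where $P_i$ is the product of $b$ and $i$ copies of $h$,
and $Q_i$ is the product of $j-i$ copies of $h$ and $b^{\mathsf T}$.
\end{proof}

We now pass to the variables $X=|x|^2$, $Y=|y|^2$ and $D=|x-y|^2$. For $X,Y>0$
and $D\in\R$, let
$$\phi_n(X,Y,D):=\Phi^n\Big(\sqrt X,\sqrt Y,\frac{X+Y-D}{2\sqrt{XY}}\Big).$$
The triples which come from points $x,y$ are those with
$(\sqrt X-\sqrt Y)^2\le D\le(\sqrt X+\sqrt Y)^2$. They form a convex set, since
the Gram matrix of $x$ and $y$ is linear in $(X,Y,D)$. The comparison of reflected
points will lead us outside this set, into the larger convex set
$$\mathcal T:=\big\{(X,Y,D):\ X,Y>0,\ D\le(\sqrt X+\sqrt Y)^2\big\}.$$

\begin{lemma}\label{lem.mono}
In $\mathcal T$ we have $\phi_n\ge0$, $\de_X\phi_n\le0$, $\de_Y\phi_n\le0$ and
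$\de_D\de_Y\phi_n\ge0$.
\end{lemma}

\begin{proof}
Let $x,y\in\R^n$ be linearly independent, and choose a unit vector $\omega$ with
$\omega\cdot y=0$ and $\omega\cdot x>0$. The left hand side
of~\eqref{eq.Hadamard} equals $2(\omega\cdot x)\,\de_X\phi_n$.

On the right hand side, we pair each $z$ such that $\omega\cdot z>0$ with its
mirror image $z'$ across $\omega^\perp$. We have $Q_i^n(z',y)=Q_i^n(z,y)$ and
$\de_\omega\varphi(z)=-\de_\omega\varphi(z')\le0$. Also
$P_i^n(x,z)\ge P_i^n(x,z')$, because $P_i^n$ is nondecreasing in $t$. So the right
hand side is nonpositive, and $\de_X\phi_n\le0$ at the triple of $x,y$. By
continuity, for every $n$,
\begin{equation}\label{eq.Dstar}
\phi_n\ge0\quad\text{and}\quad\de_X\phi_n\le0\qquad
\text{at }D=D_*:=(\sqrt X+\sqrt Y)^2.
\end{equation}

Next, \eqref{eq.walk} becomes
\begin{equation}\label{eq.Dwalk}
\de_D\phi_n=-\pi\,\phi_{n+2}.
\end{equation}
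The functions $\phi_n$ and $\de_X\phi_n$ are entire in $D$. Expanding at $D_*$, we
get
$$(\de_X\phi_n)(X,Y,D)=\sum_{i\ge0}\frac{\pi^i(D_*-D)^i}{i!}\,
(\de_X\phi_{n+2i})(X,Y,D_*),$$
and similarly for $\phi_n$. So~\eqref{eq.Dstar} extends to all $D\le D_*$. The
argument for $\de_Y\phi_n$ is the same. Finally,
$\de_D\de_Y\phi_n=-\pi\,\de_Y\phi_{n+2}\ge0$.
\end{proof}

\subsection{Reflections and proof of Theorem~\ref{thm.refl}}

\begin{proposition}\label{prop.refl}
Let $H$ be an open half-space with $0\notin H$, let
$d(x):=\operatorname{dist}(x,\de H)$, and let $B':=B_{R'}$ with $0<R'<R$. There is
$c>0$ such that, for all nonnegative $f,g\in L^2(\RN)$ vanishing outside $H$,
\begin{align}
\langle\bar f-f,\,G\bar g\rangle
&\ge c\int_{B'}f\,d\,\d x\int_{B'}\bar g\,d\,\d x,\label{eq.R1}\\
\langle\bar f-f,\,G(g+\bar g)\rangle&\ge0,\label{eq.R2}\\
\langle\bar f,G\bar g\rangle&\ge\langle f,Gg\rangle.\label{eq.R3}
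\end{align}
\end{proposition}

\begin{proof}
\textsc{Step 1.} Let $\Phi$ be as in~\eqref{eq.Phi}, and write $\phi:=\phi_N$.
Take $x,y\in H$ with $\bar x,\bar y\ne0$, and set
$$X=|x|^2,\quad\bar X=|\bar x|^2,\quad Y=|y|^2,\quad\bar Y=|\bar y|^2,$$
$$D=|x-y|^2=|\bar x-\bar y|^2,\qquad D'=|x-\bar y|^2=|\bar x-y|^2.$$
Then $\bar X\le X$, $\bar Y\le Y$ and $D'-D=4d(x)d(y)$. Note that a point of
$\mathcal T$ stays in $\mathcal T$ if we increase its first two coordinates or
decrease the third.

We use first $\de_X\phi\le0$, and then $\de_D\de_Y\phi\ge0$ on the rectangle
$\{X\}\times[\bar Y,Y]\times[D,D']\subset\mathcal T$. We obtain
$$\phi(\bar X,\bar Y,D)+\phi(\bar X,Y,D')\ge\phi(X,\bar Y,D)+\phi(X,Y,D')
\ge\phi(X,\bar Y,D')+\phi(X,Y,D).$$
In other words,
\begin{equation}\label{eq.four}
\Phi^N(\bar x,\bar y)+\Phi^N(\bar x,y)\ge\Phi^N(x,\bar y)+\Phi^N(x,y).
\end{equation}

Now consider the segment from $(\bar X,\bar Y,D)$ to $(X,\bar Y,D')$,
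parametrized by $\theta\in[0,1]$. By convexity, its points are the triples of
some $x_\theta,y_\theta\in\R^{N+2}$, with $|x_\theta|\le|x|$ and
$|y_\theta|=|\bar y|$. We integrate along this segment, using $\de_X\phi\le0$
and~\eqref{eq.Dwalk}. This gives
\begin{equation}\label{eq.two}
\Phi^N(\bar x,\bar y)-\Phi^N(x,\bar y)\ge4\pi\,d(x)\,d(y)
\int_0^1\Phi^{N+2}(x_\theta,y_\theta)\,\d\theta.
\end{equation}

\textsc{Step 2.} Let $\Theta_\delta$ be the heat kernel of $\R^n$ at time
$\delta$, and set
$$G^n_{\e,\delta}(x,y):=\big\langle\Theta_\delta(x-\cdot),\,
G_\e^n\Theta_\delta(y-\cdot)\big\rangle.$$
We multiply~\eqref{eq.four} and~\eqref{eq.two} by $C_\e^{-j-1}$, sum over $j$, and
let $\varphi$ increase to $\one_B$. By~\eqref{eq.norm}, the operators
$\sum_jC_\e^{-j-1}\varphi(K\varphi)^j$ converge strongly to $\RR_\e$. Hence, using
Fatou's lemma in~\eqref{eq.two}, both inequalities hold with $G^n_{\e,\delta}$ in
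place of $\Phi^n$.

By Lemma~\ref{lem.lower}, $G^{N+2}_{\e,\delta}\ge c$ on $B'\times B'$, with $c>0$
independent of $\e$ and of $\delta\in(0,1]$. Therefore
$$G^N_{\e,\delta}(\bar x,\bar y)-G^N_{\e,\delta}(x,\bar y)
\ge c\,d(x)\,d(y)\,\one_{B'}(x)\,\one_{B'}(\bar y).$$
We integrate this inequality, and~\eqref{eq.four} for $G^N_{\e,\delta}$, against
$f(x)g(y)$. Letting $\delta\to0$ and then $\e\to0$, we get~\eqref{eq.R1}
and~\eqref{eq.R2}. Finally, \eqref{eq.R3} follows by adding~\eqref{eq.R2} to the
same inequality with $f$ and $g$ exchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.refl}]
Let $H$ be an open half-space with $0\notin H$. A nonnegative $f\in L^2(B)$ can
be written as
$$f=f_0+\bar f_0+f_1+\bar f_2,$$
where
$$f_0:=\min\{f,\bar f\}\one_H,\qquad f_1:=(f-\bar f)_+\one_H,\qquad
f_2:=(\bar f-f)_+\one_H.$$

(i) Here $f_1=0$. By~\eqref{eq.R1} and~\eqref{eq.R2}, for each nonnegative
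$\psi\in L^2(\RN)$ vanishing outside $H$,
$$\langle\psi,\bar u-u\rangle=\langle\bar\psi-\psi,Gf\rangle
\ge c\int_{B'}\psi\,d\,\d x\int_{B'}\bar f_2\,d\,\d x.$$
So $\bar u\ge u$ a.e.\ in $H$. If $\bar f\not\equiv f$, then $\bar f_2$ is nonzero
and vanishes outside $B$. The last integral is then positive for all $R'$ close
to $R$, and the strict inequality follows.

(ii) The polarization of $f$ is $f^H:=f'+\bar f_1$, where
$f':=f_0+\bar f_0+\bar f_2$. With the same notation for $g$,
\begin{equation}\label{eq.polar}
\begin{split}
\langle f^H,Gg^H\rangle-\langle f,Gg\rangle
={}&\langle\bar f_1-f_1,Gg'\rangle+\langle\bar g_1-g_1,Gf'\rangle\\
&+\big(\langle\bar f_1,G\bar g_1\rangle-\langle f_1,Gg_1\rangle\big).
\end{split}
\end{equation}
All three terms are nonnegative by Proposition~\ref{prop.refl}. Also, $f^H$ and
$g^H$ vanish outside $B$. By~\cite{VS}, there is a sequence of such half-spaces
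for which the iterated polarizations of every nonnegative $L^2$ function converge
in $L^2$ to its symmetric decreasing rearrangement. This proves~(ii).
\end{proof}

\begin{remark}\label{rem.Lq}
If $\X(B)$ is continuously embedded in $L^q(B)$, with $q\in(1,\infty)$, then $G$
is bounded from $L^{q'}(B)$ to $L^q(B)$, where $q'$ is the conjugate exponent.
By truncation, Lemma~\ref{lem.lower} for $G$, Proposition~\ref{prop.refl},
Theorem~\ref{thm.refl}(i) and~\eqref{eq.polar} remain valid for data in $L^{q'}$.
\end{remark}

\subsection{Radial symmetry and proofs of Theorem~\ref{thm.GNN} and
Corollary~\ref{cor.ground}}

\begin{proof}[Proof of Theorem~\ref{thm.GNN}]
If $u$ is bounded, we may modify $F$ to be constant on
$[\|u\|_{L^\infty},\infty)$. Since $\X(B)\subset H^a(\RN)$ embeds in $L^q(B)$ for
some $q>2$, we may thus assume~\eqref{eq.growth} in all cases. Set
$$f:=F(u)\one_B\in L^{q'}(B),\qquad V:=C(1+u^{q-2})\in L^{q/(q-2)}(B),$$
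so that $u=Gf$. By Theorem~\ref{thm.MP}, $u$ and $f$ are positive a.e.\ in $B$.

Fix a unit vector $\omega$. For $\lambda\in(0,R)$, let
$H_\lambda:=\{x\cdot\omega>\lambda\}$, and let $u_\lambda$, $f_\lambda$ be the
reflections of $u$, $f$ across $\de H_\lambda$. Set
$$w:=(u-u_\lambda)_+\one_{H_\lambda},\qquad
g:=(f-f_\lambda)_+\one_{H_\lambda},\qquad
\Sigma_\lambda:=\{w>0\}\subseteq B\cap H_\lambda.$$
The reflection maps $B\cap H_\lambda$ into $B$, and $F$ is nondecreasing. Hence
$0\le g\le Vw$.

The function $f-g$ is nonnegative and satisfies the hypothesis of
Theorem~\ref{thm.refl}(i). Since also $Gg\ge0$, for a.e.\ $x\in H_\lambda$ we have
$$u(x)-u(\bar x)\le Gg(x)-Gg(\bar x)\le Gg(x).$$
By Remark~\ref{rem.Lq} and H\"older's inequality,
$$\|w\|_{L^q}\le C\|g\|_{L^{q'}}
\le C\|V\|_{L^{q/(q-2)}(\Sigma_\lambda)}\|w\|_{L^q}.$$
So there is $\eta>0$, independent of $\lambda$, such that
\begin{equation}\label{eq.small}
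|\Sigma_\lambda|<\eta\quad\Longrightarrow\quad|\Sigma_\lambda|=0.
\end{equation}
In particular $|\Sigma_\lambda|=0$ for $\lambda$ close to $R$. Let
$$\lambda_0:=\inf\big\{\lambda\in(0,R):\ |\Sigma_{\lambda'}|=0
\text{ for all }\lambda'\in[\lambda,R)\big\},$$
and suppose that $\lambda_0>0$. The map $\lambda\mapsto u_\lambda$ is continuous in
$L^2$. Hence $u_{\lambda_0}\ge u$, and so $f_{\lambda_0}\ge f$, a.e.\ in
$H_{\lambda_0}$. Moreover $f_{\lambda_0}\not\equiv f$, because $\{f>0\}=B$ is not
symmetric about $\de H_{\lambda_0}$. By Theorem~\ref{thm.refl}(i),
$u_{\lambda_0}>u$ a.e.\ in $B\cap H_{\lambda_0}$. Since
$u_\lambda\to u_{\lambda_0}$ in measure, it follows that $|\Sigma_\lambda|\to0$ as
$\lambda\nearrow\lambda_0$. In view of~\eqref{eq.small}, this contradicts the
definition of $\lambda_0$.

Thus $\lambda_0=0$ for every $\omega$. Using both $\omega$ and $-\omega$, we see
that $u$ is symmetric about every hyperplane through the origin, so $u$ is radial.
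The argument above also gives $u_\lambda>u$ a.e.\ in $B\cap H_\lambda$ for each
$\lambda\in(0,R)$. Hence $u$ is strictly decreasing.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.ground}]
(i) Let $S$ be the minimum, attained at $u$ with $\|u\|_{L^q}=1$, and let
$f:=|u|^{q-2}u$. Then $u=S\,Gf$, $\|f\|_{L^{q'}}=1$ and
$\langle f,Gf\rangle=1/S$. For any $g\in L^{q'}(B)$,
$$S\|Gg\|_{L^q}^2\le\EE(Gg,Gg)=\langle g,Gg\rangle\le\|g\|_{L^{q'}}\|Gg\|_{L^q}.$$
So $f$ maximizes $\langle g,Gg\rangle$ on the unit sphere of $L^{q'}(B)$. In
particular,
$$0\ge\langle|f|,G|f|\rangle-\langle f,Gf\rangle=4\langle f_+,Gf_-\rangle.$$
By Lemma~\ref{lem.lower}, one of $f_\pm$ vanishes. Up to sign, $f\ge0$, and then
$u$ and $f$ are positive a.e.\ in $B$.

Let $H$ be an open half-space with $0\notin\overline H$. We use~\eqref{eq.polar}
with $g=f$. By maximality and Proposition~\ref{prop.refl},
$$0\ge\langle f^H,Gf^H\rangle-\langle f,Gf\rangle
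\ge2c\int_{B'}f_1\,d\,\d x\int_{B'}\bar f_2\,d\,\d x
\qquad\text{for all }R'<R.$$
We have $f_2\not\equiv0$, since $\{f>0\}=B$. Hence $f_1=0$, and
Theorem~\ref{thm.refl}(i) gives $\bar u>u$ a.e.\ in $H\cap B$. As before, $u$ is
radial and strictly decreasing. For $q=2$, the first eigenspace contains no
nonzero function of mean zero, so it has dimension one.

(ii) Take $\mu=\delta_1$ and $a=s$. In this case $\kappa_\e$ increases as $\e$
decreases. Let $u$ be a minimizer for $\gamma_1(B)$, and write $u=Mw$ with
$w\in\HH(B)$. Then $v:=M|w|$ satisfies $[v]_s=[u]_s$. By~\eqref{eq.lift} and
Lemma~\ref{lem.heat}, for $\e\le1/2$,
$$\EE_\e(v,v)=\EE_\e(u,u)-4(K_\e w_+,w_-)_a
\le\|\nabla u\|_{L^2}^2-4(K_{1/2}w_+,w_-)_a.$$
The left hand side increases to $\|\nabla v\|^2_{L^2}$ as $\e\searrow0$. So
$v\in H^1_0(B)$, and minimality forces $(K_{1/2}w_+,w_-)_a=0$. The kernel of
$K_{1/2}$ is strictly positive, so $w$ has one sign, and so does $u$. As in~(i),
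the eigenspace has dimension one, and therefore $u$ is radial.

Say that $w\ge0$. If $w$ vanished a.e.\ outside some $B_{R'}$ with $R'<R$, so
would $u$. This is impossible, because
$\gamma_1(B_{R'})=(R/R')^{2-2s}\gamma_1(B)>\gamma_1(B)$. Hence $u>0$ a.e.\ in $B$,
by~\eqref{eq.Mlow}.
\end{proof}

\appendix
\section{Counterexamples to the maximum principle}\label{sec.appendix}

\subsection{Beyond the threshold of coercivity}\label{app.threshold}
We complete the proof of Theorem~\ref{thm.model}. The space $H^1_0(B)$ is
compactly embedded in $H^s(\RN)$. So the problem $-\Delta u=\gamma(-\Delta)^su$
has eigenvalues $\gamma_1\le\gamma_2\le\dots\to\infty$, and a complete system of
eigenfunctions $u_i$, orthonormal for $[\,\cdot\,]_s$.

For $\gamma=\gamma_1$, both $u_1$ and $-u_1$ solve $\LL_\gamma u=0$, so the maximum
principle fails. Now fix a nonnegative $f\in L^2(B)$ with
$\langle f,u_1\rangle\ne0$. If $\gamma$ is not an eigenvalue, the solution of
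$\LL_\gamma u=f$ satisfies
$$\langle f,u\rangle=\sum_i\frac{\langle f,u_i\rangle^2}{\gamma_i-\gamma}.$$
This tends to $-\infty$ as $\gamma\searrow\gamma_1$. Hence $u$ is not nonnegative
when $\gamma-\gamma_1$ is small and positive.

\subsection{Two changes of sign}
We prove that (i) implies (ii) in Theorem~\ref{thm.signs}. If (ii) fails, there
are $i<j<m$ with $\sigma_i=1$ and $\sigma_j=-1$. Choose $\alpha\in(0,1)$ with
$s_j=\alpha s_m+(1-\alpha)s_i$, and consider the operator with symbol
$$P(\xi):=\alpha|\xi|^{2s_m}-|\xi|^{2s_j}+(1-\alpha)|\xi|^{2s_i}.$$
By the inequality between arithmetic and geometric means, $P\ge0$, and $P>0$
unless $|\xi|\in\{0,1\}$. By compactness, this operator is coercive in every
ball. Moreover, for each $\eta\in(0,1)$,
$$P(\xi)\le C|\xi-e_1|^2\ \text{ in }\RN,\qquad
P(\xi)\ge c_\eta\min\{|\xi|^{2s_i},1\}\ \text{ if }\big||\xi|-1\big|\ge\eta.$$
Testing with the real and imaginary parts of $\chi(x/R)e^{\sqrt{-1}\,x_1}$, where
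$\chi\in C_0^\infty(B_1)$, we see that the first eigenvalue in $B_R$ is at most
$CR^{-2}$.

Suppose that the maximum principle holds in every $B_R$. Then
$\langle|u|,G|u|\rangle\ge\langle u,Gu\rangle$ for all $u$. So there is a first
eigenfunction $u_R\ge0$ with $\|u_R\|_{L^2}=1$. We have
$|\widehat u_R|^2\le CR^N$. Splitting the integral at $|\xi|=\eta/R$, we obtain,
for $R\ge1$,
$$\int_{\{||\xi|-1|\ge\eta\}}|\widehat u_R|^2\,\d\xi
\le C\eta^N+\frac C{c_\eta}\Big(\frac R\eta\Big)^{2s_i}R^{-2}.$$
As $s_i<1$, the probability measures $|\widehat u_R|^2\d\xi$ concentrate on the
unit sphere when $R\to\infty$. Choose $r_0>0$ with $j_{\nu_N}(r_0)<0$. Then
$$0\le\int_{S^{N-1}}\int_{\RN}u_R(x)\,u_R(x+r_0\theta)\,\d x\,\d\theta
=(2\pi)^{N/2}\int_{\RN}j_{\nu_N}(r_0|\xi|)\,|\widehat u_R|^2\,\d\xi,$$
and the right hand side has a negative limit. This is a contradiction.

Hence, in some ball, $\langle f,Gg\rangle<0$ for some nonnegative $f,g\in L^2$.
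(Indeed, if $G$ preserved positivity, the maximum principle would follow from
$\langle u,f\rangle=\EE(u,Gf)$.) Both this inequality and coercivity persist when
we add the remaining terms $\sigma_kc_k(-\Delta)^{s_k}$ with small $c_k>0$. So (i)
fails.

\subsection{The role of the ball}
Convexity and smoothness of the domain are not enough for
Theorem~\ref{thm.model}.

\begin{proposition}
For every $s\in(0,1)$ and $\gamma>0$ there is an ellipsoid in which $\LL_\gamma$
is coercive and does not satisfy the maximum principle.
\end{proposition}

\begin{proof}
Write $x=(x_1,x')$, and let $S:=\{|x_1|<\pi\e/2\}$ with $\e\in(0,1)$ small. We
have $|\xi|^2-\gamma|\xi|^{2s}\ge|\xi|^2/2-C$, and
$\|\nabla u\|_{L^2}\ge\e^{-1}\|u\|_{L^2}$ on $H^1_0(S)$. So $\LL_\gamma$ is
coercive in $S$, and in all its open subsets. Set
$$\eta(x'):=e^{-\sqrt{1+|x'|^2}},\qquad
\widetilde\psi(x):=\cos(x_1/\e)\,\eta(x'),\qquad
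\psi:=\widetilde\psi\,\one_S\in H_0^1(S).$$
Since $|D^2\eta|\le C\eta$, we have $-\Delta\psi\ge(\e^{-2}-C)\psi$ in $S$.

Let $x\in S$ and $|y|<\e$. Then $\psi(x+y)\ge\widetilde\psi(x+y)$. The average of
$\widetilde\psi$ over the four points $(x_1\pm y_1,x'\pm y')$ is
$$\cos(x_1/\e)\cos(y_1/\e)\,\frac{\eta(x'+y')+\eta(x'-y')}2
\ge\psi(x)\big(1-C\e^{-2}|y|^2\big).$$
Splitting the singular integral at $|y|=\e$, we get, for $x\in S$,
$$(-\Delta)^s\psi(x)\le C\e^{-2s}\psi(x)
-c_{N,s}\int_{\{|y|>\e\}}\frac{\psi(x+y)}{|y|^{N+2s}}\,\d y
\le C\e^{-2s}\psi(x)-\frac{c_\e}{(1+|x|)^{N+2s}}.$$
Fix $\e$ so small that $\e^{-2}\ge C+C\gamma\e^{-2s}$. Then
$\LL_\gamma\psi\ge\gamma c_\e(1+|x|)^{-N-2s}$ pointwise in $S$. By density, this
inequality holds weakly against all nonnegative functions in $H^1_0(S)$.

Let $f\in C_0^\infty(S)$ be nonnegative and nonzero, and let $u\in H^1_0(S)$ solve
$\LL_\gamma u=f$ in $S$. Suppose that $u\ge0$. Testing with
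$\psi_T:=\psi(\cdot-Te_2)$, we find, for large $T$,
$$Ce^{-T}\ge\langle f,\psi_T\rangle=\EE(\psi_T,u)
\ge\gamma c_\e\int_S\frac{u(x)\,\d x}{(1+|x-Te_2|)^{N+2s}}\ge c\,T^{-N-2s}.$$
This is impossible, so $u$ is negative on a set of positive measure.

The ellipsoids $\Omega_k:=\{(2x_1/\pi\e)^2+|x'|^2/k^2<1\}$ increase to $S$. The
solution $u_k$ of $\LL_\gamma u_k=f$ in $\Omega_k$ is the $\EE$-orthogonal
projection of $u$ onto $H^1_0(\Omega_k)$. Hence $u_k\to u$, and $u_k$ is not
nonnegative for large $k$.
\end{proof}

\end{document}
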